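\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

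\begin{document}

\title[Phase transitions for chaotic Wishart matrices]{Sharp phase
transitions for large correlated Wishart matrices with chaotic entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how large a Wishart matrix built from $n$ independent rows of $d$
correlated, non-Gaussian entries can be while its off-diagonal part
remains Gaussian. For rows in a Wiener chaos of any order $q$, we prove a
general bound in total variation and Wasserstein distance, and we give a
condition under which it is two-sided. For rows of increments of a Hermite
process, this gives the order of the total variation distance for all $q$,
$n$, $d$ and every Hurst index $H$. When $H<3/4$, the critical size is
$\min\{d^{1/3},d^{3-4H},d^{8(1-H)/(3q)}\}$, with an explicit logarithmic
correction at $H=2/3$. The third exponent is a phase with no Gaussian
counterpart, and it occurs exactly when $q\geq3$. The proof iterates the
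Malliavin--Stein integration by parts along self-avoiding walks.
\end{abstract}

\subjclass[2020]{60B20, 60F05, 60H07, 60G22}
\keywords{Wishart matrix; Wiener chaos; Hermite process; Rosenblatt
process; Malliavin calculus; Stein kernel; total variation; phase
transition}

\maketitle

\section{Introduction}

\noindent The Wishart matrix of an $n\times d$ random matrix collects the
inner products of its rows. For fixed $n$ and large $d$, its fluctuations
are typically Gaussian. A basic question in high-dimensional statistics is
how fast $n$ may grow with $d$ before some test can tell the matrix from
the Gaussian Orthogonal Ensemble (GOE). For independent Gaussian entries,
the transition takes place at $n\asymp d^{1/3}$ \cite{BDER,JL}. Bubeck and
Ganguly \cite{BG} extended this, up to logarithms, to independent
log-concave entries, and raised the problem of dependent entries. See
\cite{FK,Mik,DK} for other extensions in which the columns stay
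independent.

When the rows are correlated \emph{Gaussian} vectors, the answer is known.
Nourdin and Zheng \cite{NZ} and Bourguin and Dang \cite{BD} gave
sufficient conditions by the Malliavin--Stein method. Brennan, Bresler and
Huang \cite{BBH}, proving a conjecture of Eldan and Mikulincer \cite{EM},
showed that for rows with covariance $\Sigma$ the transition of the
off-diagonal part is at $n\asymp\tr\Sigma^2/(\tr\Sigma^3)^{2/3}$. Their
proof removes the principal components one at a time, and relies on their
independence.

Bourguin, Diez and Tudor \cite{BDT} studied rows that are both correlated
and non-Gaussian, namely increments of Rosenblatt processes; Hermite
processes were then considered in \cite{DT}. In these models the diagonal
has a non-Gaussian limit and fluctuates on a larger scale than the other
entries, so that the limiting matrix is diagonal. This leaves open the
joint law of the $n(n-1)/2$ sample covariances between distinct rows, and
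with it the location of the transition.

We locate this transition. Let $B^1,\dots,B^n$ be independent isonormal
processes over a Hilbert space $\HH$, let $q\geq1$, and let
$f_1,\dots,f_d\in\HH^{\odot q}$ be arbitrary kernels, not all zero. The
rows are
\begin{equation}\label{rows}
X_i=\big(I_q^i(f_1),\dots,I_q^i(f_d)\big),\qquad 1\leq i\leq n,
\end{equation}
where $I_q^i$ is the multiple integral with respect to $B^i$. Let $\Sigma$
be their covariance matrix. As in \cite{BG,EM,BBH}, we delete the diagonal
and define $\W_{n,d}=(W_{ij})$ by
\begin{equation}\label{wishart}
W_{ij}=\frac{\ip{X_i}{X_j}}{\|\Sigma\|_\HS}\quad(i\neq j),\qquad W_{ii}=0.
\end{equation}
We compare it with the symmetric matrix $\Z_n$ that has zero diagonal and
independent $N(0,1)$ entries above it. Two moments of $\W_{n,d}$, both
nonnegative and both zero for $\Z_n$, measure visible defects:
\[
\ft=\E(W_{12}W_{23}W_{31})=\frac{\tr\Sigma^3}{(\tr\Sigma^2)^{3/2}},
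\qquad \fs=\Cov(W_{12}^2,W_{13}^2).
\]
Our upper bound involves the normalized Malliavin matrices
$\tau_i=(q\|\Sigma\|_\HS)^{-1}(\ip{DX_{ik}}{DX_{il}})_{k,l}$ and the
cumulants $\kappa_3,\kappa_4$ of one entry, through
\[
\Theta=\E\big[(\tr\tau_1\tau_2\tau_3)^2\big]
+\kappa_3(W_{12})^2+\kappa_4(W_{12})^2 .
\]
Note that $\E\tr\tau_1\tau_2\tau_3=\ft$. We also need a fixed fraction of
the randomness in $W_{12}$ to be spread out.

\begin{definition}\label{diffuse}
The matrix $\W_{n,d}$ is $(\eta,\eps)$-diffuse if there is a matrix
$(U_{ij})$, built by \eqref{rows} and \eqref{wishart} from the same $B^i$
and $q$ and from any finite family of kernels, with two properties. First,
$\E(W_{12}U_{12})\geq\eta$. Second, the symmetric kernel of
$U_{12}=I_{2q}(F)$ has norm at most $\sqrt\eps$ as an operator from
$(\HH\oplus\HH)^{\otimes r}$ to $(\HH\oplus\HH)^{\otimes(2q-r)}$, for all
$0<r<2q$.
\end{definition}

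For example, one can take $\eps=O(1/d)$ if $\|\Sigma\|_\HS^2=O(d)$ and each
$X_{1k}$ has covariance bounded below with its own innovation $\xi_k$, the
$\xi_k$ being independent variables of variance one in the $q$-th chaos.

\begin{definition}\label{critical}
A family of matrices $\W_{n,d}$ has critical size $n_*=n_*(d)$ if, for all
$n\geq3$ and with constants independent of $n$ and $d$,
\[
d_{TV}(\W_{n,d},\Z_n)\asymp\min\Big\{1,\Big(\frac n{n_*}\Big)^{3/2}\Big\},
\qquad 1-d_{TV}(\W_{n,d},\Z_n)\lesssim\frac{n_*}n,
\]
and if, for some $c>0$, the Wasserstein distance satisfies
$d_W(\W_{n,d},\Z_n)\asymp(n/n_*)^{3/2}$ whenever $3\leq n\leq cn_*$.
\end{definition}

In that case the total variation distance tends to $0$ if and only if
$n/n_*\to0$, and it tends to $1$ if $n/n_*\to\infty$. Our general result
assumes neither stationarity nor decay of correlations.

\begin{theorem}\label{general}
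Suppose that $\W_{n,d}$ is $(\eta,\eps)$-diffuse, with $\eta>0$.
\begin{enumerate}[(i)]
\item There are $c,C>0$, depending only on $q$ and $\eta$, such that
\[
d_{TV}(\W_{n,d},\Z_n)+d_W(\W_{n,d},\Z_n)\leq C\sqrt{n^3(\Theta+\eps)}
\]
whenever $n^3(\Theta+\eps)\leq c$.
\item If $\Theta+\eps\leq L(\ft+\fs)^2$, then the critical size is
$(\ft+\fs)^{-2/3}$, with constants depending only on $q$, $\eta$ and $L$.
\end{enumerate}
\end{theorem}

The main application is to Hermite processes, whose definition is recalled
in Section \ref{sec4}. The order $q=1$ gives fractional Brownian motion,
and $q=2$ gives the Rosenblatt model of \cite{BDT}.

\begin{theorem}\label{hermite}
Let $q\geq1$, $H\in(\frac12,1)$ and $d\geq4$. Let the rows be the first $d$
unit increments of independent Hermite processes of order $q$ and Hurst
index $H$. Then, with constants depending only on $q$ and $H$, the critical
size is
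\begin{equation}\label{nstar}
n_*=\min\Big\{n_H(d),\,d^{\frac{8(1-H)}{3q}}\Big\},\qquad
n_H(d)=\begin{cases}
d^{1/3}&\text{if }H<\frac23,\\
d^{1/3}(\log d)^{-2/3}&\text{if }H=\frac23,\\
d^{3-4H}&\text{if }\frac23<H<\frac34,\\
\log d&\text{if }H=\frac34,\\
1&\text{if }H>\frac34.
\end{cases}
\end{equation}
\end{theorem}

The covariance of a Hermite process does not depend on $q$, and $n_H(d)$ is
the Gaussian threshold of \cite{BBH} for that covariance. For $q=2$ the
minimum is always $n_H(d)$, up to a constant. Thus the Rosenblatt matrix
has the Gaussian threshold off the diagonal, although its diagonal is not
Gaussian. For $q\geq3$ this universality fails. The second term in
\eqref{nstar} is polynomially smaller than the first when
\[
\max\Big\{\frac12,\,1-\frac q8\Big\}<H<\frac{9q-8}{12q-8}.
\]
In this phase the first visible defect is $\fs$: the rows of $\W_{n,d}$
have slightly different conditional variances. For $q\geq4$ the classical
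threshold $d^{1/3}$ is not attained for any $H$.

Theorem \ref{general} is also sharp for two families with general
correlation matrices. The first extends the theorem of \cite{BBH} to
chaotic innovations. When $\Lambda$ is the identity, it gives a two-sided
total variation version of the rate $\sqrt{n^3/d}$ of \cite{BDT}, for the
off-diagonal part and identically distributed rows.

\begin{theorem}\label{others}
\begin{enumerate}[(i)]
\item Let $X_1=\Lambda\xi$, where $\Lambda$ is any nonzero matrix and $\xi$
has independent coordinates of variance one in the $q$-th chaos. The
critical size is $\tr\Sigma^2/(\tr\Sigma^3)^{2/3}$, with constants
depending only on $q$.
\item Let $X_{1k}=g_k^2-1$, where $g\sim N(0,R)$ and $R$ is any correlation
matrix with $R\succeq\lambda I$ and $\sum_{k,l}R_{kl}^4\leq d/\lambda$, for
some $\lambda>0$. The critical size is $(\ft+\fs)^{-2/3}$, with constants
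depending only on $\lambda$.
\end{enumerate}
\end{theorem}

Some hypothesis is needed in Theorem \ref{general}(ii): Proposition
\ref{counter} shows that $\ft$ and $\fs$ do not determine the transition
for every chaotic row. We do not claim that our hypothesis is necessary,
and we do not identify the limit of the distance when $n\asymp n_*$.

The method of \cite{NZ,BDT} integrates by parts once and gives the bound
$\sqrt{n^3\kappa_4(W_{12})}$. In the new phase of Theorem \ref{hermite},
this requires $n\ll\sqrt{n_*}$. We continue to integrate by parts, each
time in a new row, until the walk formed by the visited rows has met itself
at both ends. Since the walk is self-avoiding, no factorials appear and the
expansion can be summed to all orders. This is why no logarithm is lost in
spite of the heavy tails of the entries. The expansion requires an
independent Gaussian component, and a second argument extracts one from the
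matrix itself.

Several ingredients have precedents. Using a flat part of the matrix as
noise is an idea of \cite{BBH}. Score functions are represented through
Stein kernels in \cite{NPS,LNP}, and through higher Hermite polynomials of
the noise in \cite{Bonis,Fathi}. Lemma \ref{diagrams} is a variant of
estimates in \cite{BBNP}. Sums over self-avoiding paths appear, by a
different argument, in information percolation \cite{PW}.

Section \ref{sec2} contains preliminaries. Theorem \ref{general} is proved
in Section \ref{sec3}, Theorem \ref{hermite} in Section \ref{sec4}, and
Theorem \ref{others} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\noindent We write $x\lesssim y$ if $x\leq Cy$, and $x\asymp y$ if also
$y\lesssim x$. Constants depend only on the parameters allowed in the
theorem being proved. They never depend on a dimension or on the length of
a walk. Matrices carry the Hilbert--Schmidt inner product, and
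$\|\cdot\|_{S_p}$ is the Schatten norm.

\subsection{Distances between random matrices}

We identify a symmetric matrix with zero diagonal with the vector of its
entries, indexed by the edges $e=ij$ of the complete graph. Let
$d_W\leq d_{W_2}$ be the Wasserstein distances of orders one and two for
the Euclidean norm. Using the Hilbert--Schmidt norm would multiply them by
$\sqrt2$.

Let $Z$ be a standard Gaussian vector, and let $Y$ have a smooth positive
density $p$ with respect to the law of $Z$. The relative Fisher information
is $\mathcal I(Y)=\E|\nabla\log p(Y)|^2$. The logarithmic Sobolev, Pinsker
and Talagrand inequalities (see \cite{BGL}) give
\begin{equation}\label{lsi}
d_{TV}(Y,Z)+d_{W_2}(Y,Z)\leq2\sqrt{\mathcal I(Y)}.
\end{equation}
We also use the following consequence of \cite[Theorem 8.3.1]{AGS}. If
$(Y_t)$ is continuous in $L^2$ and
$\frac d{dt}\E\psi(Y_t)=-\E\ip{b_t}{\nabla\psi(Y_t)}$ for all
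$\psi\in C_c^\infty$, then
\begin{equation}\label{bb}
d_{W_2}(Y_0,Y_T)\leq\int_0^T\|b_t\|_{L^2}\,dt.
\end{equation}

\subsection{Tools from Malliavin calculus}

We follow the notation of \cite{NP,Nualart} for the derivative $D$, its
adjoint $\delta$, the operator $L^{-1}$ and the contractions $\otimes_r$.
The product formula reads
\[
I_p(f)I_q(g)=\sum_{r=0}^{p\wedge q}r!\binom pr\binom qr
I_{p+q-2r}(f\otimes_rg).
\]
A centered $F\in L^2$ equals $\delta(V)$, where $V=-DL^{-1}F$ and
$\E|V|^2\leq\E F^2$. In the $q$-th chaos, $V=DF/q$. Moreover,
\begin{equation}\label{skorohod}
\E\,\delta(V)^2\leq\E|V|^2+\E\|DV\|^2\qquad
\text{for all }V\in\mathbb D^{1,2}(\HH).
\end{equation}

By a polynomial we mean a finite sum of multiple integrals, possibly with
values in a Hilbert space. By hypercontractivity \cite{Janson}, all $L^p$
norms, $1\leq p<\infty$, are equivalent on polynomials of bounded degree,
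and they dominate the norms of the Malliavin derivatives. In particular,
\begin{equation}\label{hyper}
\E(FG)\leq\|F\|_{L^2}\|G\|_{L^2}\lesssim\E F\;\E G
\end{equation}
for nonnegative polynomials $F,G$ of bounded degree.

Let $X=(I_q(f_k))_k$ be a finite random vector. We attach to it the
operator $J=q^{-1/2}DX$, from $\HH$ to Euclidean space, and
\[
\tau=JJ^*,\qquad K=\E\tau=\E XX^T,\qquad \T A=\E(\tau A\tau).
\]
The matrix $\tau$ is a Stein kernel: for smooth $\Phi$ with polynomially
bounded gradient,
\begin{equation}\label{stein}
\E[X\Phi(X)]=\E[\tau\nabla\Phi(X)].
\end{equation}
The operator $\T=\E(\tau\otimes\tau)$ acts on matrices and is positive
semidefinite. With $\tau_1,\tau_2,\dots$ independent copies of $\tau$,
\[
|A|_\T^2:=\ip A{\T A}=\E\|J^*AJ\|_\HS^2,\qquad
\tr\T^m=\E\big[(\tr\tau_1\cdots\tau_m)^2\big].
\]
For the Wishart matrix \eqref{wishart}, these objects are always attached
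to the normalized row $X_1/\|\Sigma\|_\HS^{1/2}$. Then $\tr K^2=1$,
$\tr K^3=\ft$, and the first term of $\Theta$ is $\tr\T^3$.

\section{Random matrices with correlated chaotic entries}\label{sec3}

\noindent We shall need differences of Wishart matrices. We therefore
consider arrays
\begin{equation}\label{array}
h_{ij}=\ip{X_i}{SX_j},\qquad i\neq j,
\end{equation}
where the $X_i$ are of the form \eqref{rows} and $S$ is a symmetric matrix
with $\|S\|_\op\leq1$. A Wishart matrix has $S=I$ and normalized rows.

\subsection{Contraction estimates}

The kernel of $h_{12}$ is $\varphi=\sum S_{kl}f_k\otimes f_l$. It has $q$
arguments of a first colour, integrated against $B^1$, and $q$ of a second
colour. For $0\leq u,w\leq q$ with $0<u+w<2q$, the \emph{flattening}
$\varphi_{u,w}$ is $\varphi$ viewed as an operator whose input consists of
$u$ arguments of the first colour and $w$ of the second.

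Write $h_{12}=I_{2q}(F)$ on $\HH\oplus\HH$. Sorting arguments by colour
shows that the nonzero singular values of $F$, as an operator on
$(\HH\oplus\HH)^{\otimes r}$, are those of the $\varphi_{u,w}$ with
$u+w=r$, multiplied by positive constants depending on $q,u,w$. Hence the
flattenings of the kernel of $U_{12}$ in Definition \ref{diffuse} have
operator norm $O(\sqrt\eps)$. Likewise, the classical estimate
$\kappa_4(I_{2q}(F))\asymp\sum_{0<r<2q}\|F\otimes_rF\|^2$
\cite[Section 5.2]{NP} becomes
\begin{equation}\label{k4}
\kappa_4(h_{12})\asymp\max_{u,w}\|\varphi_{u,w}\|_{S_4}^4.
\end{equation}

A \emph{diagram} is a tensor obtained from several copies of $\varphi$ by
contracting pairs of arguments that have the same colour and belong to
different copies. It is connected if the contractions connect all the
copies, and closed if no argument is left free.

\begin{lemma}\label{diagrams}
Let $\kappa=\kappa_4(h_{12})$, and consider a connected diagram on
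$m\in\{2,3,4\}$ copies. If it is not closed, or if $m=4$, its norm is
$O(\kappa^{m/4})$. If it is closed and $m=3$, it is a constant multiple of
$\kappa_3(h_{12})$.
\end{lemma}

\begin{proof}
Suppose that the diagram is not closed. For $m=2$ it is
$\varphi_{u,w}\varphi_{u,w}^*$, and \eqref{k4} applies. For $m=3,4$, some
copy has a free argument and can be deleted without disconnecting the
others. Indeed, a copy with only one neighbour has a free argument, since
otherwise it would exhaust that neighbour. If there is no such copy, then
the underlying graph, having at most four vertices, has no cut vertex. The
chosen copy acts on the remaining diagram through a flattening, whose
operator norm is $O(\kappa^{1/4})$. We conclude by induction.

A closed connected diagram on four copies contains two copies that are
joined but not fully contracted. The other two are then joined by the same
number of contractions, and the Cauchy--Schwarz inequality gives
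$O(\kappa)$. In a closed diagram on three copies, each pair shares $q/2$
arguments of each colour. There is thus at most one such diagram, and by
the product formula $\E h_{12}^3$ is a positive multiple of it.
\end{proof}

For $0\leq u\leq q$, let $\T_u$ be the Gram matrix with entries
\begin{equation}\label{Tu}
(\T_u)_{kl,k'l'}=\ip{f_k\otimes_uf_l}{f_{k'}\otimes_uf_{l'}}.
\end{equation}
When $S=I$, expanding $\|\varphi_{u,w}\varphi_{u,w}^*\|_\HS^2$ gives
\begin{equation}\label{flat}
\|\varphi_{u,w}\|_{S_4}^4=\tr(\T_u\T_w).
\end{equation}

\begin{lemma}\label{quad}
For every square matrix $A$,
\begin{equation}\label{varq}
\Var\ip X{AX}+\Var\ip A\tau+\E|J^*AX|^2\lesssim|A|_\T^2.
\end{equation}
Moreover $\tr\T^3\lesssim\sum_{u<q}\tr\T_u^3$, and for a Wishart matrix
\begin{equation}\label{crude}
\tr\T^3\lesssim\ft^2+\sum_{0<u<q}\|\varphi_{u,u}\|_{S_4}^6
\lesssim\ft^2+\kappa_4(W_{12})^{3/2}.
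\end{equation}
\end{lemma}

\begin{proof}
Put $g_u=\sum A_{kl}f_k\otimes_uf_l$ for $u<q$. Let $g_u'$ be its
symmetrization in all arguments except one from $f_k$ and one from $f_l$.
The product formula applied to $J^*AJ$ gives
\[
|A|_\T^2\asymp\sum_{u<q}\|g_u'\|^2\leq\sum_{u<q}\ip A{\T_uA}.
\]
The kernels of $J^*AX$, and those of positive order of $\ip X{AX}$ and
$\ip A\tau$, are constant multiples of further symmetrizations of the
$g'_u$. This proves \eqref{varq}. The display also shows that
$\T\preceq C\sum_{u<q}\T_u$, which gives the bound on $\tr\T^3$. Finally,
$\T_0=K\otimes K/q!^2$ and $\tr\T_u^3\leq(\tr\T_u^2)^{3/2}$, so
\eqref{crude} follows from \eqref{flat} and \eqref{k4}.
\end{proof}

\subsection{An expansion along self-avoiding walks}

The next proposition is the main step. It treats arrays that already have
an independent Gaussian component.

\begin{prop}\label{noisy}
Let $h$ be as in \eqref{array}, with $\E h_{12}^2=1-\sigma^2$ and
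$\sigma\geq\eta$. Let $Y=h+\sigma Z$, where $Z$ is an independent copy of
$\Z_n$. If
\[
\tr\T^3+\kappa_3(h_{12})^2+\kappa_4(h_{12})^2\leq\vt^3
\quad\text{and}\quad n\vt\leq\eta^2/2,
\]
then $\mathcal I(Y)\lesssim(n\vt)^3$.
\end{prop}

\begin{proof}
Write $\kappa=\kappa_4(h_{12})$. We have $\vt\leq1$,
$\kappa\leq\vt^{3/2}$, $\|\T\|_\op\leq\vt$, and $\tr\T^m\leq\vt^m$ for
$m\geq3$.

\medskip
\noindent{\bf Step 1: a dual formulation.}
For a multiset of edges $G$, let $\partial_G=\prod_{e\in G}\partial_e$. For
a polynomial $F$ in $B^1,\dots,B^n$, let $F\partial_G$ denote the linear
form $\psi\mapsto\E[F\partial_G\psi(Y)]$ on $C_c^\infty$. Let $\|\cdot\|_*$
be the norm dual to $\|\psi(Y)\|_{L^2}$.

Integration by parts in $Z$ replaces $\partial_G$ by $\sigma^{-|G|}$ times
a product of Hermite polynomials in the $Z_e$. These products are
orthogonal, and their squared norm is $G!$, the product of the factorials
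of the multiplicities in $G$. Therefore
\begin{equation}\label{bessel}
\Big\|\sum_GF_G\partial_G\Big\|_*^2\leq\sum_G\sigma^{-2|G|}\,G!\;\E F_G^2 .
\end{equation}
If $p$ is the density of $Y$ with respect to the law of $Z$, then
\[
\E[\psi(Y)\partial_e\log p(Y)]=\E[Y_e\psi(Y)-\partial_e\psi(Y)]
=\E[h_e\psi(Y)]-(1-\sigma^2)\E\partial_e\psi(Y).
\]
By symmetry among the edges, it suffices to prove that
\begin{equation}\label{goal}
\|h_{12}\partial_\emptyset-(1-\sigma^2)\partial_{12}\|_*^2\lesssim n\vt^3.
\end{equation}

\medskip
\noindent{\bf Step 2: the expansion.}
A walk is a sequence $\gamma=(i_0,\dots,i_{m+1})$ of vertices in which
consecutive terms differ. Its weight is
\[
c(\gamma)=X_{i_0}^TS\tau_{i_1}S\cdots\tau_{i_m}SX_{i_{m+1}},
\]
so that $c(1,2)=h_{12}$. If the last vertex $k$ occurs only once in
$\gamma$, then \eqref{stein} applied to $X_k$ gives
\begin{equation}\label{rule1}
c(\gamma)\partial_G=\sum_{l\neq k}c(\gamma,l)\,\partial_{G+kl}.
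\end{equation}
The same rule holds at the first vertex. If $\gamma=(1,i_2,\dots,i_m,1)$
and the $i_j$ differ from $1$, then $c(\gamma)$ is a quadratic form in
$X_1$, and \eqref{stein} gives
\begin{equation}\label{rule2}
c(\gamma)\partial_G=t(\gamma)\partial_G
+\sum_{l\neq1}c(l,\gamma)\,\partial_{G+1l},\qquad
t(\gamma)=\tr(\tau_1S\tau_{i_2}S\cdots\tau_{i_m}S).
\end{equation}

Start from the walk $(1,2)$, and call this step marked. Extend the walk to
the right by \eqref{rule1} until a vertex is repeated. Then extend it to
the left until the new vertex has already been visited. The first extension
to the left uses \eqref{rule2} if the walk has returned to $1$, and all the
others use \eqref{rule1}. The procedure terminates and yields
\begin{equation}\label{expansion}
h_{12}\partial_\emptyset
=\sum_{\gamma\ \rm cycle}t(\gamma)\partial_{G(\gamma)}
+\sum_{\gamma\ \rm terminal}c(\gamma)\partial_{G(\gamma)}.
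\end{equation}
Here $G(\gamma)$ is the multiset of unmarked steps. The cycles are the
walks $(1,2,i_3,\dots,i_m,1)$ on $m\geq2$ distinct vertices. In a terminal
walk, $i_1,\dots,i_m$ are distinct and both $i_0$ and $i_{m+1}$ are among
them.

There are $O(m^3n^{m-2})$ terms with $m$ vertices, and each has
$|G(\gamma)|\leq m$ and $G(\gamma)!\leq4$. The number of terms with a given
$G$ is bounded by an absolute constant. Indeed, $G$ determines a cycle. A
terminal walk is an Euler trail of $G+12$ that starts at a vertex of degree
at least three, and all degrees of this multigraph equal two, except for
two of degree three or one of degree four.

\medskip
\noindent{\bf Step 3: paths and loops.}
Let $M=S\tau_{j_1}S\cdots\tau_{j_\ell}S$ be a product over $\ell\geq0$
distinct vertices, and let $a\neq b$ be two other vertices. Put
$\cS A=SAS$. By independence,
\[
\E(MAM^T)=\cP_\ell A,\qquad \cP_\ell=\cS(\T\cS)^\ell .
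\]
Since $\|\cS\|_\op\leq1$, for $\ell\geq1$ we have
\begin{equation}\label{prop}
|\ip A{\cP_\ell A'}|\leq\vt^{\ell-1}|\cS A|_\T\,|\cS A'|_\T .
\end{equation}
We claim that, for $\ell\geq1$,
\begin{equation}\label{pathloop}
\E|J_a^*MX_b|^2=\ip K{\cP_\ell K}\lesssim\vt^{\ell+1/2},\qquad
\E|J_a^*MX_a|^2\lesssim\vt^{\ell+1/2}.
\end{equation}
By the product formula and Lemma \ref{diagrams} with two copies,
\begin{equation}\label{SK}
|\cS K|_\T^2=\E\,c(2,1,3)^2=q^{-2}\,\E\ip{Dh_{12}}{Dh_{13}}^2\lesssim\kappa .
\end{equation}
With \eqref{prop}, this proves the first bound. For the second, write $D_i$
for the derivative with respect to $B^i$. If $\ell=1$, then
$J_1^*S\tau_2SX_1=q^{-3/2}(D_1D_2h_{12})D_2h_{12}$, and Lemma
\ref{diagrams} again gives $O(\kappa)$. If $\ell\geq2$, we apply
\eqref{varq} conditionally on $M$:
\[
\E|J_a^*MX_a|^2\lesssim\E|M|_\T^2=\E\ip\tau{\cP_\ell\tau}
=\ip K{\cP_\ell K}+\tr\big(\cP_\ell\Cov(\tau)\big).
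\]
By \eqref{varq}, the covariance operator $\Cov(\tau)$ equals
$\T^{1/2}\mathcal Q\T^{1/2}$ with $\|\mathcal Q\|_\op\lesssim1$. By
H\"older's inequality for Schatten norms, the last trace is
$O(\tr\T^{\ell+1})=O(\vt^{\ell+1})$. This proves \eqref{pathloop}.

We need one more estimate. Let $y,z$ be $\HH$-valued polynomials such that
$(B^a,y)$, $M$ and $(B^b,z)$ are independent. Then, for $\ell\geq0$,
\begin{equation}\label{bridge}
\E\ip{J_ay}{MJ_bz}^2\leq\vt^{\ell+1}\,
\big\|\E(|y|^2\mid B^a)\big\|_{L^2}\,\big\|\E(|z|^2\mid B^b)\big\|_{L^2}.
\end{equation}
Indeed, the left side is $\ip{A_y}{\cP_\ell A_z}$, where
$A_y=\E[J_ay(J_ay)^T]$ and $A_z$ is defined likewise. For every $A$,
\[
|\ip A{A_y}|=|\E\ip y{J_a^*AJ_ay}|
\leq|A|_\T\,\big\|\E(|y|^2\mid B^a)\big\|_{L^2}.
\]
Thus $A_y=\T^{1/2}A_y'$ with
$\|A'_y\|_\HS\leq\|\E(|y|^2\mid B^a)\|_{L^2}$, and similarly for $z$.
Since $\|\T^{1/2}\cP_\ell\T^{1/2}\|_\op\leq\vt^{\ell+1}$, we get
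\eqref{bridge}.

\medskip
\noindent{\bf Step 4: terms with $m\geq3$ vertices.}
For a cycle, $\E\,t(\gamma)^2=\tr(\T\cS)^m\leq\vt^m$. We show that every
terminal walk satisfies
\begin{equation}\label{terminal}
\E\,c(\gamma)^2\lesssim\vt^m .
\end{equation}
Relabel the walk as $(a,1,2,\dots,m,b)$, with $2\leq a\leq m$ and
$1\leq b\leq m-1$. Let $M'$ be the product over $1,\dots,a-1$ and put
$y=J_a^*M'^TX_a$. By \eqref{pathloop}, $\E|y|^2\lesssim\vt^{a-1/2}$. Below,
hypercontractivity is applied only to polynomials in at most three of the
$B^i$, of degree $O(q)$. The constants are therefore independent of $m$.

Suppose first that $a\leq b$. Put $z=J_b^*M''X_b$, where $M''$ is the
product over $b+1,\dots,m$. Then $\E|z|^2\lesssim\vt^{m-b+1/2}$. If $a<b$,
then $c(\gamma)=\ip{J_ay}{MJ_bz}$, where $M$ is the product over
$a+1,\dots,b-1$. By \eqref{bridge} and \eqref{hyper},
\[
\E\,c(\gamma)^2\lesssim\vt^{b-a}\,\vt^{a-1/2}\,\vt^{m-b+1/2}=\vt^m.
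\]
If $a=b$, then $c(\gamma)=\ip yz$, and $y,z$ are independent given $B^a$.
The same bound follows from \eqref{hyper}.

Suppose next that $b<a<m$. Then $c(\gamma)=\ip yz$ with $z=J_a^*M''X_b$,
where $M''$ is now the product over $a+1,\dots,m$. Given $(B^a,B^b)$, the
vectors $y$ and $z$ are independent. By \eqref{hyper} and \eqref{pathloop},
\[
\E\,c(\gamma)^2\lesssim\E|y|^2\,\E|z|^2
\lesssim\vt^{a-1/2}\,\vt^{m-a+1/2}=\vt^m .
\]
The case $1<b<a$ follows by reversing the walk.

There remains the case $b=1$, $a=m$. Here $c(\gamma)=\ip x{Mx'}$, where
$x=\tau_1SX_m$ and $x'=\tau_mSX_1$ have the same law and $M$ is the product
over $2,\dots,m-1$. Let $\tau_0$ be an independent copy of $\tau$. By
\eqref{prop}, \eqref{hyper} and \eqref{SK},
\[
\E\,c(\gamma)^2\leq\vt^{m-3}\,\E\ip{Sx}{\tau_0Sx}^2
\lesssim\vt^{m-3}\big(\E\ip{Sx}{\tau_0Sx}\big)^2
=\vt^{m-3}|\cS K|_\T^4\lesssim\vt^m .
\]
This proves \eqref{terminal}. By \eqref{bessel} and the counting in Step 2,
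the sum of the terms of \eqref{expansion} with $m\geq3$ has squared norm at
most
\[
C\sum_{m\geq3}m^3\sigma^{-2m}n^{m-2}\vt^m\lesssim n\vt^3 .
\]

\medskip
\noindent{\bf Step 5: terms with two vertices.}
Their contribution to \eqref{goal} is
\begin{equation}\label{two}
F_1\partial_{12}+c(2,1,2,1)\partial_{12}^2,\qquad
F_1=\tr(\tau_1S\tau_2S)-(1-\sigma^2),
\end{equation}
and $\E F_1=0$. We claim that, for a centered polynomial $F$ of bounded
degree in $(B^1,B^2)$ and for $k\in\{1,2\}$,
\begin{equation}\label{local}
\big\|F\partial_{12}^k-\Gamma(F)\partial_{12}^{k+1}\big\|_*^2
\lesssim n\vt^{3/2}\,\E F^2,\qquad \Gamma(F)=\ip{-DL^{-1}F}{Dh_{12}}.
\end{equation}
Write $-DL^{-1}F=(V_1,V_2)\in\HH\oplus\HH$. By duality, the difference in
\eqref{local} equals
\[
\sqrt q\sum_{i=1,2}\ \sum_{l\geq3}\ip{J_iV_i}{SX_l}\,
\partial_{il}\partial_{12}^k .
\]
Extend each walk $(i,l)$ to the right, as in \eqref{rule1}, until it
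reaches $\{1,2\}$ or repeats a vertex. We obtain walks
$(i,j_1,\dots,j_r,j)$ with $r\geq1$ new vertices. The coefficient of such a
walk is $\sqrt q\ip{V_i}{J_i^*MX_j}$, where $M$ is the product over
$j_1,\dots,j_r$. Its second moment is $O(\vt^{r+1/2}\E F^2)$. For
$j\in\{1,2\}$, this follows from \eqref{hyper} and \eqref{pathloop} after
conditioning on $(B^1,B^2)$. For $j=j_b$, \eqref{bridge}, \eqref{hyper} and
\eqref{pathloop} give the bound $C\vt^b\vt^{r-b+1/2}\E F^2$. There are
$O(rn^r)$ such walks, and at most two have the same multiset of edges.
Summing over $r$ with \eqref{bessel} proves \eqref{local}.

Put $F_2=\Gamma(F_1)+c(2,1,2,1)$ and $F_3=\Gamma(F_2-\E F_2)$. We have
\[
\tr(\tau_1S\tau_2S)=\frac{\|D_1D_2h_{12}\|^2}{q^2},\qquad
c(2,1,2,1)=\frac{\ip{D_1h_{12}\otimes D_2h_{12}}{D_1D_2h_{12}}}{q^2}.
\]
By the product formula, $F_j$ is a linear combination of multiple integrals
of connected diagrams on $j+1$ copies, with coefficients depending only on
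$q$. Lemma \ref{diagrams} gives
\[
\E F_1^2\lesssim\kappa,\qquad \Var F_2\lesssim\kappa^{3/2},\qquad
|\E F_2|\lesssim|\kappa_3(h_{12})|,\qquad \E F_3^2\lesssim\kappa^2 .
\]
Apply \eqref{local} to $F_1$ and then to $F_2-\E F_2$. Up to a term of
squared norm $O(n\vt^3)$, the form \eqref{two} equals
$(\E F_2)\partial_{12}^2+F_3\partial_{12}^3$. By \eqref{bessel}, the latter
has squared norm $O(\vt^3)$. This proves \eqref{goal}.
\end{proof}

\subsection{Extraction of a Gaussian component}

We now show that the matrix $U$ of Definition \ref{diffuse} acts as
independent Gaussian noise when it is added to an array with which it is
merely uncorrelated.

\begin{prop}\label{extract}
Let $U$ be as in Definition \ref{diffuse}, with $n^3\eps\leq1$. Let $h$ be
as in \eqref{array}, with $\E h_{12}^2\leq1$ and $\E(h_{12}U_{12})=0$. If
$\sigma\in[\eta,1]$ and $Z$ is an independent copy of $\Z_n$, then
\[
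d_{TV}(h+\sigma U,h+\sigma Z)+d_{W_2}(h+\sigma U,h+\sigma Z)
\lesssim\omega:=\sqrt{n^3\eps}.
\]
\end{prop}

\begin{proof}
Define matrices indexed by pairs of edges,
\[
E_1=\frac1{2q}\big(\ip{DU_e}{DU_{e'}}\big)-I,\qquad
E_2=\frac1{2q}\big(\ip{DU_e}{Dh_{e'}}\big),
\]
and let $E_3$ be $(\ip{D^2U_e}{D^2U_{e'}})$ minus its mean $2q(2q-1)I$.
These matrices are centered, and their entries vanish unless $e$ and $e'$
meet. Each kernel of an entry is obtained by applying a flattening of the
kernel of $U_{12}$ to a tensor of norm $O(1)$. Hence
$\E\|E_j\|_\HS^2\lesssim\omega^2$. In particular, the maps
$x\mapsto\sum x_eDU_e$ and $x\mapsto\sum x_eD^2U_e$ have operator norms
bounded in $L^4$.

For $0\leq t\leq\pi/2$, put
\[
Y_t=h+\sigma(U\cos t+Z\sin t),\qquad R_t=E_2+\sigma E_1\cos t .
\]
Let $Q=\|E_1\|_\HS^2+\|E_2\|_\HS^2$ and $P=(\ip{DQ}{DU_e})_e$, and let
$\chi$ be a smooth function that is constant outside a compact set. We
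differentiate in $t$, then integrate by parts in $Z$ and with
$U_e=\delta(DU_e)/(2q)$. The two terms containing $\Delta\psi$ cancel,
leaving
\begin{equation}\label{flow}
\begin{gathered}
\frac d{dt}\E[\chi(Q)\psi(Y_t)]=-\E\ip{b_t}{\nabla\psi(Y_t)},\\
b_t=\chi(Q)R_tZ+\frac{\sigma\sin t}{2q}\chi'(Q)P .
\end{gathered}
\end{equation}
With $\chi=1$ we have $\|b_t\|_{L^2}\lesssim\omega$, and \eqref{bb} gives
the Wasserstein bound.

For total variation, take $0\leq\chi\leq1$ with $\chi=1$ on
$[0,\eta^2/16]$ and $\chi=0$ on $[\eta^2/8,\infty)$. Then
$\E(1-\chi(Q))\lesssim\omega^2$. Include the $Z_e$ among the underlying
Gaussian coordinates, and set
\[
V_e=\frac{\cos t}{2q}DU_e+\sin t\,DZ_e,\qquad
N=\big(\ip{V_e}{DY_{t,e'}}\big)=\sigma I+R_t\cos t .
\]
When $Q\leq\eta^2/8$ we have $\|R_t\|_\HS\leq\sigma/2$, so
$\|N^{-1}\|_\op\leq2/\eta$. Put $x=(N^T)^{-1}b_t$ on this event and $x=0$
elsewhere. Then
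\[
\E\ip{b_t}{\nabla\psi(Y_t)}
=\E\Big[\psi(Y_t)\,\delta\Big(\sum_ex_eV_e\Big)\Big].
\]
By the chain rule,
\[
|x|+\|Dx\|\lesssim(1+|DQ|+\|DR_t\|)
\big(|R_tZ|+\|D(R_tZ)\|+|P|+\|DP\|\big),
\]
where all norms are Hilbert norms. The polynomials $Q$, $R_t$, $R_tZ$ and
$P$ have bounded degree and $L^2$ norm $O(\omega)$; for $P$, use
$|P|\leq\|DU\|_\op|DQ|$. By hypercontractivity, $|x|+\|Dx\|$ has $L^4$ norm
$O(\omega)$. The operator norm bounds above and \eqref{skorohod} now give
$\|\delta(\sum x_eV_e)\|_{L^2}\lesssim\omega$. Thus the derivative in
\eqref{flow} is $O(\omega\|\psi\|_\infty)$. Integrating in $t$ completes
the proof.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

We recall the statement, with $d_{W_2}$ in place of $d_W$ and with
$\vt=(\Theta+\eps)^{1/3}$.

\begin{customthm}{1}
Let $\W_{n,d}$ be $(\eta,\eps)$-diffuse. If $n\vt\leq c$, then
\begin{equation}\label{upper}
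d_{TV}(\W_{n,d},\Z_n)+d_{W_2}(\W_{n,d},\Z_n)\lesssim(n\vt)^{3/2}.
\end{equation}
If $\vt^3\leq L(\ft+\fs)^2$, then the critical size is $(\ft+\fs)^{-2/3}$.
\end{customthm}

\begin{proof}
Normalize the rows so that $W_{ij}=\ip{X_i}{X_j}$ and
$U_{ij}=\ip{X_i'}{X_j'}$. Primes on $\tau$, $K$ and $\T$ refer to $X'$.

\medskip
\noindent{\bf Step 1: the upper bound.}
Put $\sigma=\E(W_{12}U_{12})\in[\eta,1]$ and $h=W-\sigma U$. Then
$\E(h_{12}U_{12})=0$ and $\E h_{12}^2=1-\sigma^2$. The array $h$ has the
form \eqref{array}, with the row $X^\sharp=(X,X')$ and
$S=I\oplus(-\sigma I)$.

We have $\tr K'^3\leq\|K'\|_\op\lesssim\sqrt\eps$, and
$\kappa_4(U_{12})\lesssim\eps$ by \eqref{k4}. Hence
$\tr\T'^3\lesssim\eps$ by \eqref{crude}. Since
$\tau^\sharp\preceq2(\tau\oplus\tau')$, we also have
$\T^\sharp\preceq4\E[(\tau\oplus\tau')^{\otimes2}]$, and so
\[
\tr(\T^\sharp)^3
\leq64\,\E\big[(\tr\tau_1\tau_2\tau_3+\tr\tau_1'\tau_2'\tau_3')^2\big]
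\lesssim\vt^3 .
\]
By \eqref{k4} and the triangle inequality,
$\kappa_4(h_{12})\lesssim\kappa_4(W_{12})+\eps$. The third cumulant
vanishes for odd $q$, and is a constant multiple of
$\tr\varphi_{q/2,q/2}^3$ for even $q$. The inequality
$|\tr ABC|\leq\|A\|_\op\|B\|_\HS\|C\|_\HS$ therefore gives
$\kappa_3(h_{12})=\kappa_3(W_{12})+O(\sqrt\eps)$.

Proposition \ref{noisy} thus applies to $h$, with $C\vt$ in place of $\vt$.
Together with \eqref{lsi} and Proposition \ref{extract}, it proves
\eqref{upper}.

\medskip
\noindent{\bf Step 2: a test statistic.}
Put $\Delta_i=\ip{X_i}{KX_i}-1$, so that $\fs=\E\Delta_1^2$. By Jensen's
inequality, \eqref{varq} and \eqref{SK}, every Wishart matrix satisfies
\begin{equation}\label{ts}
\ft^2\leq\tr\T^3,\qquad \fs\lesssim\kappa_4(W_{12}).
\end{equation}
Assume from now on that $\vt^3\leq L(\ft+\fs)^2$. Then
$\ft+\fs\asymp\vt^{3/2}$ and $\vt\lesssim1$.

Let $Z'$ be an independent copy of $\Z_n$, and put $Y=\W_{n,d}+Z'$ and
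$Y^0=\Z_n+Z'$. Coupling and the formula for the distance between two
shifted Gaussian laws give
\begin{equation}\label{dp}
d_{TV}(Y,Y^0)\leq\min\{d_{TV}(\W_{n,d},\Z_n),\,d_W(\W_{n,d},\Z_n)\}.
\end{equation}
Consider
\[
T(y)=n^{-3/2}\sum_{i,j,k\ \rm distinct}
\big[y_{ij}y_{jk}y_{ki}+(y_{ij}^2-2)(y_{ik}^2-2)\big].
\]
Then $\E T(Y^0)=0$, $\Var T(Y^0)\lesssim1$, and
$\E T(Y)\asymp n^{3/2}(\ft+\fs)\asymp(n\vt)^{3/2}$.

Let $\zeta_r$ be the largest second moment of the conditional expectation
of a summand of $T(Y)$, given $r$ of its three rows and, if $r=2$, the
entry of $Z'$ that joins them. Counting pairs of triples by their overlap
gives $\Var T(Y)\lesssim1+n\zeta_2+n^2\zeta_1$.

For $Y_{12}Y_{23}Y_{31}$, the conditional expectations are
$\ip{X_1}{K^2X_1}$ and $Y_{12}\ip{X_1}{KX_2}$. By \eqref{hyper}, their
second moments are $O(\ft^2)$ and $O(\tr K^4)=O(\vt^2)$.

For $(Y_{12}^2-2)(Y_{13}^2-2)$, let $\cC$ be the covariance operator of
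$X_1X_1^T$. Then $\cC\preceq C\T$ by \eqref{varq}, and
$\ip K{\cC K}=\fs$. Conditioning on the rows $\{1\}$, $\{2\}$, $\{1,2\}$
and $\{2,3\}$ gives, respectively,
\[
\Delta_1^2,\qquad \ip{X_2X_2^T}{\cC K},\qquad (Y_{12}^2-2)\Delta_1,\qquad
\ip{X_2X_2^T}{\cC(X_3X_3^T)}+\Delta_2\Delta_3 .
\]
The third has second moment $O(\fs)$. The others have second moment at most
$C(\fs^2+\ip K{\cC^3K}+\tr\cC^4)\lesssim\vt^3$. Hence
$\zeta_1\lesssim\vt^3$, $\zeta_2\lesssim\vt^{3/2}$, and
\begin{equation}\label{varT}
\Var T(Y)\lesssim1+n^2\vt^3 .
\end{equation}

\medskip
\noindent{\bf Step 3: the lower bounds.}
Chebyshev's inequality gives $1-d_{TV}(Y,Y^0)\lesssim(n\vt)^{-3}+n^{-1}$.
Since the left side is at most one and $\vt\lesssim1$, it is
$O(1/(n\vt))$.

Let $p,p_0$ be the Lebesgue densities of $Y,Y^0$, so that
$\E T(Y)=\int T(p-p_0)$. If $n\vt\geq c$, the Cauchy--Schwarz inequality
and \eqref{varT} give $(n\vt)^3\lesssim(n\vt)^3d_{TV}(Y,Y^0)$. Thus
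$d_{TV}(Y,Y^0)\gtrsim1$.

If $n\vt\leq c$, then $\int T^4(p+p_0)\lesssim1$ by hypercontractivity. By
convexity of the relative entropy and \eqref{upper},
\[
\int(\sqrt p-\sqrt{p_0})^2\leq\int p\log\frac p{p_0}
\leq\frac12d_{W_2}(\W_{n,d},\Z_n)^2\lesssim(n\vt)^3 .
\]
Split $\int T(p-p_0)$ at the level $|T|=A$, and apply the Cauchy--Schwarz
inequality on $\{|T|>A\}$. This gives
\[
(n\vt)^{3/2}\lesssim A\,d_{TV}(Y,Y^0)+A^{-1}(n\vt)^{3/2}.
\]
Taking for $A$ a large constant yields $d_{TV}(Y,Y^0)\gtrsim(n\vt)^{3/2}$.
By \eqref{dp} and \eqref{upper}, all the requirements of Definition
\ref{critical} hold with $n_*=(\ft+\fs)^{-2/3}\asymp1/\vt$.
\end{proof}

\section{Random matrices with Hermite entries}\label{sec4}

\noindent Let $\HH=L^2(\R)$, $\beta=2-2H$ and $\alpha=\beta/q$. Put
$e_s(y)=(s-y)_+^{-(1+\alpha)/2}$, so that $\int e_se_t$ is a constant
multiple of $|s-t|^{-\alpha}$. The Hermite process of order $q$ and index
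$H$ is
\[
Z^{H,q}_t=c_{H,q}\,I_q\Big(\int_0^te_s^{\otimes q}\,ds\Big),
\]
where $c_{H,q}>0$ makes the variance equal to one at $t=1$; see
\cite{Tudor}. Its unit increments have kernels
$f_k=c_{H,q}\int_{k-1}^ke_s^{\otimes q}ds$ and covariance
\[
\Sigma_{kl}=H(2H-1)\int_{k-1}^k\int_{l-1}^l|s-t|^{-\beta}\,dt\,ds
\asymp r_{kl}^q,\qquad r_{kl}=(1+|k-l|)^{-\alpha}.
\]
Put $\nu=\|\Sigma\|_\HS$. Then $\nu^2$ is of order $d$, $d\log d$ or
$d^{2-2\beta}$, according as $H<\frac34$, $H=\frac34$ or $H>\frac34$.

\subsection{Moment estimates}

For $0<\gamma<1$, and with $k_4=k_1$, we have
\[
T_\gamma:=\sum_{k_1,k_2,k_3\leq d}\ \prod_{i=1}^3(1+|k_i-k_{i+1}|)^{-\gamma}
\asymp\begin{cases}
d&\text{if }\gamma>\frac23,\\
d\log d&\text{if }\gamma=\frac23,\\
d^{3-3\gamma}&\text{if }\gamma<\frac23,
\end{cases}
\]
because the triples with diameter of order $2^j$ contribute an amount of
order $d\,2^{j(2-3\gamma)}$. Since $\ft\asymp T_\beta/\nu^3$, it follows
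that
\begin{equation}\label{tH}
\ft\asymp n_H(d)^{-3/2},\qquad d^{-1/2}+\lambda^3\lesssim\ft\leq1,
\qquad\text{where }\lambda=d^{1-\beta}/\nu .
\end{equation}

\begin{prop}\label{moments}
Let $H\leq\frac34$ and $a=d^{-\alpha}$. Then $\Theta\lesssim\ft^2+a^4$ and
$a^2\lesssim\ft+\fs$.
\end{prop}

\begin{proof}
Let $N_u(k,l,k',l')=\ip{f_k\otimes_uf_l}{f_{k'}\otimes_uf_{l'}}$, so that
the matrix \eqref{Tu} of the normalized row is $\nu^{-2}N_u$. Up to a
constant, $N_u$ is the integral of
\[
(|s-t|\,|s'-t'|)^{-u\alpha}\,(|s-s'|\,|t-t'|)^{-(q-u)\alpha}
\]
over the unit intervals ending at $k,l,k',l'$. H\"older's inequality with
exponents $q/u$ and $q/(q-u)$ gives
\begin{equation}\label{Nu}
0\leq N_u\lesssim(r_{kl}r_{k'l'})^u(r_{kk'}r_{ll'})^{q-u}.
\end{equation}

\medskip
\noindent{\bf Step 1: the lower bound.}
We have $\fs=\nu^{-4}\Var\ip{X_1}{\Sigma X_1}$. The component of
$\ip{X_1}{\Sigma X_1}$ in the second chaos has a symmetric kernel
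proportional to $\sum\Sigma_{kl}f_k\otimes_{q-1}f_l$. All the terms in its
squared norm are nonnegative, and $N_{q-1}(k,k,k',k')\gtrsim a^2$. Hence
$\fs\gtrsim\nu^{-4}d^2a^2$, which is of order $a^2$ if $H<\frac34$. If
$H=\frac34$, then $a^2\lesssim\ft$ by \eqref{tH}.

For $q=1$, we have $\kappa_3(W_{12})=0$ and
$\kappa_4(W_{12})\asymp\tr K^4\leq\ft^{4/3}$, so $\Theta\lesssim\ft^2$ by
\eqref{crude}. Assume from now on that $q\geq2$. Put
$S_m=\max_k\sum_{l\leq d}r_{kl}^m$. This is of order $1$, $\log d$ or
$da^m$, according as $m\alpha>1$, $m\alpha=1$ or $m\alpha<1$. In
particular, $S_2\asymp da^2$.

\medskip
\noindent{\bf Step 2: the cumulants.}
The moment $\E(X_{1k}X_{1l}X_{1m})$ vanishes for odd $q$. For even $q$, it
is proportional to the integral of $(|s-t||t-u||u-s|)^{-\beta/2}$ over
three unit intervals. By the Cauchy--Schwarz inequality, its square is
$O(\Sigma_{kl}\Sigma_{lm}\Sigma_{mk})$. Therefore
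\[
0\leq\kappa_3(W_{12})=\nu^{-3}\sum_{k,l,m}\big(\E X_{1k}X_{1l}X_{1m}\big)^2
\lesssim\ft .
\]
By \eqref{k4}, \eqref{flat} and \eqref{Nu},
\[
\kappa_4(W_{12})\lesssim\nu^{-4}\max_{0<j<2q}Q_j,\qquad
Q_j=\sum_{k,l,k',l'}(r_{kl}r_{k'l'})^{2q-j}(r_{kk'}r_{ll'})^j .
\]
The sequence $Q_j$ is convex and $Q_j=Q_{2q-j}$, so the maximum is $Q_1$.
Since $2r_{kk'}r_{ll'}\leq r_{kk'}^2+r_{ll'}^2$, we have
$Q_1\leq dS_2S_{2q-1}^2$. Thus
$\kappa_4(W_{12})\lesssim\nu^{-4}d^2a^2S_{2q-1}^2$. This is $O(a^2)$ if
$(2q-1)\alpha>1$, and $O(\lambda^4)$ if $(2q-1)\alpha<1$. In the case of
equality it is $O(\lambda^4\log^2d)$, which is $O(\lambda^3)$ because then
$\beta>\frac12$ and $\lambda\asymp d^{1/2-\beta}$. In all cases,
$\kappa_4(W_{12})\lesssim a^2+\ft$.

\medskip
\noindent{\bf Step 3: the trace.}
By Lemma \ref{quad} and \eqref{Nu},
$\tr\T^3\lesssim\nu^{-6}\max_{u<q}P_u$, where, with cyclic indices,
\[
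P_u=\sum_{k_1,k_2,k_3}\ \sum_{l_1,l_2,l_3}\ \prod_{i=1}^3
r_{k_il_i}^{2u}\,(r_{k_ik_{i+1}}r_{l_il_{i+1}})^{q-u}.
\]
By convexity in $u$, it suffices to consider $u=0$ and $u=q-1$. We have
$P_0=T_\beta^2\asymp\nu^6\ft^2$. In $P_{q-1}$, we bound the product of the
$k$-triangle and the $l$-triangle by the mean of their squares, and get
\[
P_{q-1}\leq S_{2q-2}^3\,T_{2\alpha}.
\]
If $q=2$, then $2\alpha=\beta$ and
$S_2^3\asymp d^{3-3\beta}\lesssim T_\beta$, so $P_1\lesssim P_0$. If
$q\geq3$, then $2\alpha<\frac23$ and $T_{2\alpha}\asymp d^3a^6$. Using
$S_{2q-2}\lesssim\log d+da^{2q-2}$ and $\nu^2\gtrsim d$, we obtain
\[
\nu^{-6}P_{q-1}\lesssim a^6\log^3d+\lambda^6\lesssim a^4+\ft^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{hermite}}

It remains to find the matrix $U$ of Definition \ref{diffuse}. The next
lemma will also be used in Section \ref{sec5}.

\begin{lemma}\label{indep}
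Let $\xi=(I_q(g_l))_l$ have finitely many independent coordinates of
variance one, and let $\xi^i$ be its copy built from $B^i$. Let
$A\succeq0$ with $\|A\|_\HS=1$, and put $U_{ij}=\ip{\xi^i}{A\xi^j}$. Then
$U$ is the Wishart matrix of the rows $A^{1/2}\xi^i$. Its kernel satisfies
the condition of Definition \ref{diffuse} with $\eps\lesssim\|A\|_\op^2$,
and $\kappa_4(U_{12})\lesssim\tr A^4$.
\end{lemma}

\begin{proof}
By the \"Ust\"unel--Zakai theorem \cite{UZ}, independence means that
$g_l\otimes_1g_m=0$ for $l\neq m$. Thus $g_l\in\HH_l^{\odot q}$ for
mutually orthogonal subspaces $\HH_l$. Let
$\varphi=\sum A_{lm}g_l\otimes g_m$. If $\{u,w\}=\{0,q\}$, then
$\varphi_{u,w}$ has the singular values of $A/q!$. Otherwise we may assume
by symmetry that $0<u<q$. Then $\varphi_{u,w}$ is an orthogonal direct sum
over $l$ of operators with squared Hilbert--Schmidt norm at most
$(A^2)_{ll}$. In both cases $\|\varphi_{u,w}\|_\op\leq\|A\|_\op$ and
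$\|\varphi_{u,w}\|_{S_4}^4\leq\tr A^4$.
\end{proof}

\begin{customthm}{2}
For rows of increments of Hermite processes, the critical size is
$\min\{n_H(d),d^{8(1-H)/(3q)}\}$.
\end{customthm}

\begin{proof}
If $H>\frac34$, then $\ft\asymp1$ by \eqref{tH}. Hypercontractivity and
\eqref{crude} give $\Theta\lesssim1$, and we may take $U=W$ and
$\eps\lesssim1$. Theorem \ref{general} gives $n_*=1$.

Let $H\leq\frac34$. We use Lemma \ref{indep} with a diagonal matrix $A$,
for which
\[
\E(W_{12}U_{12})=\nu^{-1}\sum_lA_{ll}\sum_k\big(\E X_{1k}\xi^1_l\big)^2 .
\]
If $H<\frac34$, take $g_l=\mathbf 1_{(l-1,l]}^{\otimes q}/\sqrt{q!}$ for
$l\leq d$, and $A=d^{-1/2}I$. The covariance $\E X_{1k}\xi^1_k$ is a
positive constant, so $\E(W_{12}U_{12})\gtrsim1$. Moreover
$\eps\lesssim1/d\lesssim\ft^2$.

If $H=\frac34$, all scales contribute to the variance. Let $I$ range over
the dyadic intervals contained in $(0,d]$ with $2\leq|I|\leq\sqrt d$, so
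that $\ell:=\sum_I|I|\asymp d\log d$. Let $\psi_I$ be the normalized Haar
function of $I$, positive on the left half $I^-$. Take
$g_I=\psi_I^{\otimes q}/\sqrt{q!}$ and $A_{II}=(|I|/\ell)^{1/2}$. For
$s\in I^-$, the integral $\int e_s\psi_I$ is proportional to
$|I|^{-1/2}(s-\inf I)^{(1-\alpha)/2}$. Hence
$\sum_{k\in I^-}\E X_{1k}\xi_I^1\asymp|I|^{3/4}$, and the Cauchy--Schwarz
inequality gives $\sum_k(\E X_{1k}\xi^1_I)^2\gtrsim|I|^{1/2}$. Therefore
$\E(W_{12}U_{12})\gtrsim\sqrt\ell/\nu\asymp1$, while
$\eps\lesssim d^{-1/2}\lesssim\ft^2$.

In both cases, Proposition \ref{moments} and \eqref{ts} give
\[
\Theta+\eps\asymp(\ft+\fs)^2\asymp\ft^2+a^4 .
\]
By Theorem \ref{general}, the critical size is
$\min\{\ft^{-2/3},a^{-4/3}\}$. Since $a^{-4/3}=d^{8(1-H)/(3q)}$, the result
follows from \eqref{tH}.
\end{proof}

\section{Random matrices with linear or chi-square entries}\label{sec5}

\subsection{Proof of Theorem \ref{others}}

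In both parts we check the hypothesis of Theorem \ref{general}(ii).

\begin{proof}[Proof of (i)]
We have $W_{ij}=\ip{\xi^i}{A\xi^j}$ with
$A=\Lambda^T\Lambda/\|\Sigma\|_\HS$, and $\ft=\tr A^3\leq1$. By Lemma
\ref{indep}, $\kappa_4(W_{12})\lesssim\tr A^4\leq\ft^{4/3}$. Hence
$\tr\T^3\lesssim\ft^2$ by \eqref{crude}, and $\fs\lesssim\ft$ by
\eqref{ts}. Also,
\[
|\kappa_3(W_{12})|=\Big|\sum_{l,m}A_{lm}^3\,\E\xi_l^3\,\E\xi_m^3\Big|
\lesssim\sum_l(A^2)_{ll}^{3/2}\leq\ft .
\]
Let $A_0$ be the part of $A$ corresponding to the eigenvalues at most
$2\ft$. The squares of the other eigenvalues sum to at most
$\tr A^3/(2\ft)=\frac12$. By Lemma \ref{indep} applied to
$A_0/\|A_0\|_\HS$, the matrix $\W_{n,d}$ is $(2^{-1/2},C\ft^2)$-diffuse.
The critical size is therefore $\ft^{-2/3}$.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $g_k=B^1(v_k)$. The kernel
$\varphi=\|\Sigma\|_\HS^{-1}\sum_kv_k^{\otimes4}$ is symmetric in all four
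arguments, so $\varphi_{u,w}$ depends only on $u+w$. In particular,
$\varphi_{1,1}=\varphi_{2,0}$ has the nonzero eigenvalues of $K/2$. Hence
$\kappa_3(W_{12})\asymp\ft$, and $\tr\T^3\lesssim\ft^2$ by \eqref{crude}.
The component of $\Delta_1$ in the second chaos has variance proportional
to $\|\varphi_{1,0}\|_{S_4}^4$. Thus \eqref{k4} gives
$\kappa_4(W_{12})\lesssim\fs+\ft^{4/3}$, and $\Theta\lesssim(\ft+\fs)^2$.

Put $z=R^{-1/2}g$ and $\xi_k=(z_k^2-1)/\sqrt2$. Then
$\E X_{1k}\xi_k=\sqrt2\,(R^{1/2})_{kk}^2\geq\sqrt2\lambda$, and
$\|\Sigma\|_\HS^2\leq4d/\lambda$. Lemma \ref{indep} with $A=d^{-1/2}I$
gives $\eta\gtrsim1$ and $\eps\lesssim1/d$. Finally, $1/d\leq\ft^2$ by
H\"older's inequality.
\end{proof}

\subsection{The role of the Malliavin matrices}

The first term of $\Theta$ is the second moment of a random variable with
mean $\ft$. It cannot be replaced by $\ft^2$. The example below is detected
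by an exhaustive search, as are the diluted tensor models of De and Kunisky
\cite{DK}.

\begin{prop}\label{counter}
Let $q=5$ and $\gamma>0$. There is a sequence of $(\frac12,\eps_n)$-diffuse
matrices $\W_{n,d_n}$ such that $d_{TV}(\W_{n,d_n},\Z_n)\to1$, although
\[
\limsup_{n\to\infty}\
n^3\big(\ft^2+\fs^2+\kappa_3(W_{12})^2+\kappa_4(W_{12})^2+\eps_n\big)
\leq\gamma .
\]
\end{prop}

\begin{proof}
Fix $L>4(\pi/2)^{10}$. Choose $m$ with $(Lm)^3/N\leq\gamma$, where
$N=\binom m5$. For $x,y\in\R^m$, put
$k(x,y)=N^{-1/2}\sum_{|I|=5}\prod_{l\in I}x_ly_l$. Let $u_1,\dots,u_n$ be
independent standard Gaussian vectors in $\R^m$. Let $U$ be independent of
them and as in Lemma \ref{indep}, with $A=n^{-2}I$ in dimension $n^4$. For
large $n$, put
\[
W_{ij}=\sqrt s\,k(u_i,u_j)+\sqrt{1-s}\,U_{ij},\qquad s=Lm/n .
\]
This is a Wishart matrix with rows in the fifth chaos. It has
$\eps_n\lesssim n^{-4}$, $\kappa_3(W_{12})=0$,
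$\fs\lesssim\kappa_4(W_{12})\lesssim s^2+n^{-4}$ and
$\ft\leq s^{3/2}N^{-1/2}+n^{-2}$. This gives the bound on the upper limit.

For $x_1,\dots,x_n\in\{\pm1\}^m$ such that the denominator is nonzero,
consider the linear statistic
\[
T_x(y)=\frac{\sum_{i<j}k(x_i,x_j)\,y_{ij}}
{\big(\sum_{i<j}k(x_i,x_j)^2\big)^{1/2}} .
\]
By a union bound, $\max_xT_x(\Z_n)\leq\sqrt{2mn}$ with probability tending
to one. For the Wishart matrix, choose $x_i=\operatorname{sign}(u_i)$. The
numerator has mean $\binom n2(2/\pi)^5\sqrt s$ and variance
$O(n^2+n^3s)=O(n^2)$. By the law of large numbers for $U$-statistics, the
denominator is equivalent in probability to $n/\sqrt2$. Hence
$T_x(\W_{n,d_n})/\sqrt{mn}$ converges in probability to
$(2/\pi)^5\sqrt{L/2}>\sqrt2$, and the maximum separates the two laws.
\end{proof}

\end{document}
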